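\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}

\title{The Non-Noetherian Case of Krull's Power-Series Question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a unique factorization domain (UFD).  The problem of deciding from
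the arithmetic of $R$ whether $R[[t]]$ is a UFD goes back to Krull.  We prove
that the countable rings with this property form a complete coanalytic set.
Hence no first-order criterion exists, even if countable conjunctions and
disjunctions are allowed.  Nor does one exist for coherent regular local UFDs
of weak global dimension two, and in particular the Samuel--Buchsbaum theorem
fails for these rings.  We show that it holds for all UFDs that are flat
directed unions of regular Noetherian rings, and that the UFD property of
$R[[t]]$ can be lost by inverting one element of $R$.
\end{abstract}

\maketitle

\section{Introduction}

Polynomial rings over a unique factorization domain (UFD) $R$ are again UFDs.
Krull considered the same statement for the power-series ring $R[[t]]$ in 1938
and doubted it \cite{Krull}.  Samuel found a counterexample in 1961
\cite[\S4]{Samuel}, and Salmon found a complete local one \cite{Salmon}.
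Since then the problem has been to tell from $R$ itself whether $R[[t]]$ is a
UFD.  Much is known when $R$ is Noetherian.  Danilov gave a criterion for
excellent $\mathbb Q$-algebras \cite{Danilov}, and Lipman proved in general
that it suffices for the localizations of depth two to have the property
\cite{Lipman}.  For Noetherian $\mathbb Q$-algebras of dimension at most
three, Paran recently obtained a criterion in terms of depth and of integral
closures of ideals \cite{ParanDim3}.  Tran, Nguyen, Nguyen, Vo, and Nguyen
showed that over a Noetherian ring the property passes from one variable to
two \cite{TNNVN}, which is the Noetherian case of a question of Bayart.

The basic sufficient condition is the theorem of Samuel and Buchsbaum: if $R$
is a regular Noetherian UFD, then so is $R[[t]]$
\cite[Theorem~2.1]{Samuel}, \cite[Theorem~3.2]{Buchsbaum}.  Even its extension
to polynomial rings in infinitely many variables, asked for by Landweber in
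1974, was obtained only in 2026, by Jones and Paran
\cite[Theorem~A]{JonesParan}.  In November 2026 Paran noted that the general
problem still had no answer in terms of the arithmetic of $R$
\cite[\S1]{ParanBayart}.

We show that, in a precise sense, it has none.  By an \emph{arithmetic
condition} we mean a sentence of the logic $L_{\omega_1\omega}$ in the language
of rings.  Such a sentence is built from polynomial equations by negation,
countable conjunction and disjunction, and quantification over elements.
Being a UFD is an arithmetic condition.  So are coherence and the usual
conditions on free resolutions, grades, and integral closures of finitely
generated ideals; on Noetherian rings this covers regularity and Paran's
criterion.  The ring structures on $\mathbb N$ form a Polish space, the
\emph{space of countable rings}, and every arithmetic condition defines a Borel
subset of it \cite[\S16.C]{Kechris}.

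Let $\cK$ be the class of local UFDs whose maximal ideal is generated by two
elements and in which every finitely generated ideal has a resolution of
length at most one by finite free modules.  These rings are coherent and
regular, of weak global dimension at most two.  The Noetherian ones are the
regular local rings of dimension at most two.

\begin{theorem}\label{thm:main}
The set $\cU$ of countable rings $R$ for which $R[[t]]$ is a UFD is complete
coanalytic, and $\cU\cap\cK$ is not Borel.  In particular, no arithmetic
condition on $R$ is equivalent to $R[[t]]$ being a UFD, even for countable
rings in $\cK$.
\end{theorem}

The theorem does not exclude a criterion that quantifies over infinite
sequences, as a chain condition does.  It says that such a quantifier cannot be
avoided.  Its first assertion comes from an explicit family of rings.  A
\emph{tree} is a nonempty set of finite sequences of natural numbers that is
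closed under taking initial segments.  We write $\sigma^-$ for the predecessor
of a nonempty sequence $\sigma$.

\begin{theorem}\label{thm:trees}
Let $k$ be a field and $\cT$ a tree.  In the polynomial ring over $k$ in
variables $x$, $y$, and $z_{\sigma,n}$ $(\sigma\in\cT,\ n\geq0)$, consider the
subring
\[
 R_{\cT}=k\bigl[x,\ y,\ z_{\sigma,n}-xz_{\sigma,n+1},\
 z_{\sigma^-,n}-yz_{\sigma,n}\ :\ \sigma\in\cT,\ n\geq0\bigr],
\]
where $z_{\sigma^-,n}=0$ if $\sigma$ is empty.  Then $R_{\cT}$ is a UFD and an
ascending union of polynomial rings over $k$.  The ring $R_{\cT}[[t]]$ is a UFD
if and only if $\cT$ has no infinite branch.
\end{theorem}

Thus the Samuel--Buchsbaum theorem does not pass to directed unions.  The
missing hypothesis is flatness, and coherence is no substitute for it.

\begin{theorem}\label{thm:SB}
\leavevmode
\begin{enumerate}
\item Let $R$ be a UFD that is a directed union of regular Noetherian subrings
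over each of which it is flat.  Then $R[[t]]$ is a UFD.
\item Over every field there is a ring $R\in\cK$, an ascending union of
three-dimensional regular local rings, such that $R[[t]]$ is not a UFD.
\item Over every field of characteristic zero there are a UFD $R$ and a nonzero
$r\in R$ such that $R[[t]]$ is a UFD and $R[1/r][[t]]$ is not.
\end{enumerate}
\end{theorem}

Part (i) contains the theorem of Jones and Paran, with a different proof.  It
needs no retractions, and it applies for example to every group algebra over a
field that is a UFD.  Part (iii) bears on Danilov's question whether
bijectivity of $\operatorname{Cl}(R)\to\operatorname{Cl}(R[[t]])$ survives
localization; see \cite[p.~203]{Lipman} and \cite[\S1]{ParanDim3}.  The answer
is negative for Krull domains.  Our example is not Noetherian, so it does not
decide the Noetherian question.

All the failures of unique factorization below come from the polynomial
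$y^2+xyt+t^3$.  It is irreducible but not prime when the $y$-adic completion of
$R$ has an element, nonzero modulo $y$, that is divisible by every power of
$x$.  An infinite branch produces such an element.  When there is no branch, we
construct greatest common divisors by transfinite induction and gluing.
Section~2 develops the tools and proves Theorem~\ref{thm:SB}(i), Section~3
gives the obstruction, and Section~4 treats the rings $R_{\cT}$.  Section~5
constructs the rings needed in $\cK$ and completes the proof of
Theorem~\ref{thm:main}.

\section{Greatest common divisors and flat unions}

All rings are commutative with identity, and local rings need not be
Noetherian.  We write $\ell$ for length, DVR for discrete valuation ring, and
ACCP for the ascending chain condition on principal ideals.  We use Nagata's
criterion: a domain $R$ with ACCP is a UFD if $R[1/x]$ is a UFD for some prime
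element $x$.

If a domain $R$ has ACCP, then so does $R[[t]]$, as one sees from lowest terms.
Since $t$ is prime, $R[[t]]$ is then a UFD as soon as any $f,g\in R[[t]]$ with
$f(0)\neq0$ have a greatest common divisor (gcd).  Whenever we speak of a pair
$f,g$ of power series, we assume $f(0)\neq0$.

Let $R$ be a UFD.  For each prime element $p$, the ring $R_{(p)}[[t]]$ is
regular local of dimension two.  A series $d\in R[[t]]$ with $d(0)\neq0$ is a
\emph{strong gcd} of $f,g$ over $R$ if it is their gcd in every
$R_{(p)}[[t]]$.  If $1$ is a strong gcd, then $f,g$ are \emph{strongly
coprime}.  A series over $\Frac(R)$ that lies in every $R_{(p)}[[t]]$ lies in
$R[[t]]$, so a strong gcd is a gcd in $R[[t]]$.  It remains a strong gcd over
every localization of $R$.  We say that $R$ \emph{has strong gcds} if every
pair has one; in that case $R[[t]]$ is a UFD.

For $j\geq0$ put
\[
 J_j=\{h\in R[[t]]:t^jh\in(f,g)\},\qquad
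 \fb_j=\fb_j(f,g)=\{h(0):h\in J_j\}.
\]
Both are ascending chains of ideals.

\begin{lemma}[Leading ideals]\label{lem:leading}
The ideal $\fb_j$ depends only on $f,g$ modulo $t^{j+1}$, and its formation
commutes with flat extension of $R$.  If $e$ is a gcd of $f,g$ in
$R_{(p)}[[t]]$, then $\fb_jR_{(p)}=e(0)R_{(p)}$ for all large $j$.  In
particular, $f,g$ are coprime in $R_{(p)}[[t]]$ if and only if
$\fb_j\not\subseteq pR$ for some $j$.
\end{lemma}

\begin{proof}
The first assertions hold because $\fb_j$ is the annihilator in $R$ of the
class of $t^j$ in $R[[t]]/(f,g,t^{j+1})$.  We may therefore assume
$R=R_{(p)}$.  The ideal $(f/e,g/e)$ lies in no prime of height one, so it
contains some $t^N$.  Since $t\nmid e$, we get $J_j=(e)$ for $j\geq N$.
\end{proof}

\begin{lemma}[Coprimality under base change]\label{lem:basechange}
Let $A\subseteq A'$ be regular Noetherian UFDs, and let $f,g$ be coprime in
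$A[[t]]$.
\begin{enumerate}
\item If $A'$ is flat over $A$, then $f,g$ are coprime in $A'[[t]]$.
\item If $A'$ is a finitely generated $A$-algebra, $y\in A$ is prime in $A'$,
and $A[1/y]=A'[1/y]$, then the gcd of $f,g$ in $A'[[t]]$ is a power of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $g\neq0$.  Both power-series rings are UFDs by the
Samuel--Buchsbaum theorem, so coprimality means $(f)\cap(g)=(fg)$.  Flat
extension preserves this equality.  In case (i), $A'[[t]]$ is flat over
$A[[t]]$ by the local flatness criterion \cite[Theorem~22.3]{Matsumura}.  In
case (ii), $A'[[t]]$ is the $t$-adic completion of the Noetherian ring
$A[[t]]\otimes_AA'$, which becomes $A[[t]][1/y]$ when $y$ is inverted.  Hence
$A'[[t]][1/y]$ is flat over $A[[t]]$, and $f,g$ are coprime there.
\end{proof}

The next lemma is the usual gluing argument for a fiber product; compare
\cite{BeauvilleLaszlo}.

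\begin{lemma}[Gluing]\label{lem:gluing}
Let $A_1\to A_0\leftarrow A_2$ be homomorphisms of domains, and put
$A=A_1\times_{A_0}A_2$.  Suppose that $A_0$ is the sum of the images of $A_1$
and $A_2$, and that $A_0^\times$ is the product of the images of $A_1^\times$
and $A_2^\times$.
\begin{enumerate}
\item If $d_1\in A_1[[t]]$ and $d_2\in A_2[[t]]$ become associates in
$A_0[[t]]$, then some $d\in A[[t]]$ is associated to $d_i$ in $A_i[[t]]$ for
$i=1,2$.
\item If $e,h\in A[[t]]$, the image of $e$ in $A_0[[t]]$ is nonzero, and
$e\mid h$ in $A_1[[t]]$ and in $A_2[[t]]$, then $e\mid h$ in $A[[t]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $A[[t]]=A_1[[t]]\times_{A_0[[t]]}A_2[[t]]$.  For (i), write
$d_2=\varepsilon d_1$ with $\varepsilon$ a unit of $A_0[[t]]$.  Since
$1+(c_1+c_2)t^n\equiv(1+c_1t^n)(1+c_2t^n)$ modulo $t^{n+1}$ for $n\geq1$,
successive approximation gives $\varepsilon=\varepsilon_1\varepsilon_2$ with
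$\varepsilon_i\in A_i[[t]]^\times$.  Take
$d=(\varepsilon_1d_1,\varepsilon_2^{-1}d_2)$.  In (ii), the two quotients
$h/e$ have the same image in the domain $A_0[[t]]$.
\end{proof}

For flat unions we need a bound that is uniform over all two-dimensional
regular local rings.  The case $m=1$ is a form of Gerstenhaber's inequality for
two commuting matrices \cite{Gerstenhaber}.

\begin{lemma}[A length inequality]\label{lem:length}
Let $A$ be a two-dimensional regular local ring, $M$ a module of finite length,
and $m\geq1$.  If an ideal $\fc$ contains $r^m$ for every $r\in\Ann M$, then
$\ell(A/\fc)\leq m^2\ell(M)$.
\end{lemma}

\begin{proof}
Choose $u\in A$ such that $A/uA$ is a DVR, and put
$\ell_i=\ell(u^iM/u^{i+1}M)$.  The zeroth Fitting ideal of $u^iM$ annihilates
$u^iM$ and commutes with reduction modulo $u$.  It therefore contains an
element $r_i$ whose image in $A/uA$ has valuation $\ell_i$, and
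$u^{im}r_i^m\in\fc$.  For $im\leq n<(i+1)m$, the cyclic module
$(u^nA+\fc)/(u^{n+1}A+\fc)$ is killed by $u$ and $r_i^m$, so its length is at
most $m\ell_i$.  A power of $u$ lies in $\fc$, and summing over $n$ gives the
result.
\end{proof}

We can now prove Theorem~\ref{thm:SB}(i) in a stronger form.  The opening step,
which corrects one coefficient at a time, is classical; compare
\cite{Samuel,Lipman} and \cite[\S2]{ParanBayart}.  The difficulty is that $f$
and $g$ need not be defined over any Noetherian subring in the given family.

\begin{proposition}[Flat unions]\label{prop:flat}
Let $R$ be a UFD that is a directed union of regular Noetherian subrings $R_i$
over each of which it is flat.  Then $R$ has strong gcds.
\end{proposition}

\begin{proof}
Let $f,g$ be given; we may assume that $f(0)$ is not a unit.  Invert all
elements of $R$ coprime to $f(0)$, obtaining a semilocal principal ideal domain
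$D$.  Let $e=\sum e_nt^n$ be a gcd of $f,g$ in $D[[t]]$, normalized so that
$a=e_0$ is a divisor of $f(0)$ in $R$.  Then
\begin{equation}\label{eq:contract}
 aD\cap R=aR.
\end{equation}
By Lemma~\ref{lem:basechange}(i), $e$ is a gcd in $R_{(p)}[[t]]$ for every
$p\mid f(0)$.  It thus suffices to move $e$ into $R[[t]]$ by a factor from
$1+tD[[t]]$.  Suppose that $e_1,\ldots,e_{m-1}\in R$.  If $e_m\in R+aD$, then
multiplication by a suitable $1+\delta t^m$ puts the next coefficient in $R$,
and the product of these corrections converges.  We therefore assume that
\[
 \fc=\{r\in R:re_m\in R+aD\}
\]
is a proper ideal and seek a contradiction.

Write $e_m=c/b$ with $b$ coprime to $f(0)$.  By \eqref{eq:contract},
$\fc=(a,b):c$.  Localize $R$ and $D$ at a minimal prime of $\fc$, and each
$R_i$ at its contraction.  Now $R$ is local and faithfully flat over each
$R_i$, and $\sqrt{\fc}$ is its maximal ideal.  Keep only the $R_i$ that contain
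$a,b,c$.  Then $\fc$ is extended from $\fc\cap R_i=(a,b)R_i:c$, an ideal of
finite positive colength.  Thus $R_i/(a,b)$ has depth zero.  The sequence $a,b$
is regular in $R$, hence in $R_i$, so $\dim R_i=2$.  It follows that every
finitely generated ideal of $R$ has a finite free resolution of length at most
one.

By Lemma~\ref{lem:leading}, the $\fb_j$ are finitely generated, and there is an
$N$ with $\fb_jD=aD$ for $j\geq N$.  For these $j$ write $\fb_j=a\fa_j$.  Since
$f(0)\in\fb_j$, the ideal $\fa_j$ lies in no principal prime.  We claim that
\begin{equation}\label{eq:claim}
 j\geq N,\quad r\in R,\quad r\fa_{j+m}\subseteq\fa_j
 \qquad\Longrightarrow\qquad r^m\in\fc.
\end{equation}

Choose a resolution $0\to R^{s-1}\xrightarrow{\varphi}R^s\to\fb_j\to0$, and
choose $h_1,\ldots,h_s\in J_j$ whose constant terms are the images of the basis
vectors.  Let $H_l$ be the class of $h_l(rt)$ in $\Lambda=R[t]/(t^{m+1})$, and
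put $I=(H_1,\ldots,H_s)$.  If $h\in J_{j+i}$ with $1\leq i\leq m$, then
$rh(0)\in\fb_j$, so $rh=\sum c_lh_l+th'$ with $c_l\in R$ and
$h'\in J_{j+i+1}$.  Substituting $rt$ for $t$ gives
\[
 r\,h(rt)\equiv t\cdot r\,h'(rt)\pmod I.
\]
After $m$ such steps we find that $r\,h(rt)\in I+t^m\Lambda$ for all
$h\in J_{j+1}$.  Now let $\sum c_lh_l(0)=0$ be a relation over $R$.  Then
$\sum c_lh_l=th$ with $h\in J_{j+1}$, and so
$\sum c_lH_l=t\cdot r\,h(rt)\in tI$.  Thus the relation lifts to $\Lambda$.
Consequently $\varphi$ lifts to a matrix $\Phi$ over $\Lambda$ with
$(H_1,\ldots,H_s)\Phi=0$.

We continue as in the Hilbert--Burch theorem.  Let $\Delta_1,\ldots,\Delta_s$
be the signed maximal minors of $\Phi$.  For each prime element $p$, the map
$\varphi$ splits over $R_{(p)}$, so some $\Delta_l$ is a unit of
$\Lambda\otimes R_{(p)}$.  By Cramer's rule, $H_l=d\Delta_l$ for all $l$, where
$d$ generates $I\otimes R_{(p)}$.  These equations determine $d$ in
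$\Lambda\otimes\Frac(R)$.  Hence $d$ is independent of $p$ and lies in
$\Lambda$, and $d(0)R=aR$.

Over $D$, each $h_l$ is divisible by $e$, and the constant terms of the
quotients generate the unit ideal.  So $e(rt)$ also generates $I\otimes D$, and
$d=\varepsilon\,e(rt)$ with
$\varepsilon=\sum\varepsilon_it^i\in\Lambda\otimes D$ and
$\varepsilon_0\in R^\times$.  Comparing coefficients and using
\eqref{eq:contract}, we obtain successively
$\varepsilon_1,\ldots,\varepsilon_{m-1}\in R$, and then
$\varepsilon_0r^me_m+a\varepsilon_m\in R$.  This proves \eqref{eq:claim}.

Choose a member $(R_0,\mathfrak m_0)$ of the family from which $\fa_N$ is
extended.  The ideal $\fa_N\cap R_0$ lies in no principal prime of $R_0$, so it
has finite colength $\ell_0$.  Take $n>m^2\ell_0$, and choose a member
$R_1\supseteq R_0$ from which $\fa_N,\ldots,\fa_{N+nm}$ are extended.  It is
flat over $R_0$, because $R$ is faithfully flat over both.  As the dimensions
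agree, $q=\ell(R_1/\mathfrak m_0R_1)$ is finite, and extension to $R_1$
multiplies colengths by $q$.  Therefore
\[
 \ell\bigl(R_1/(\fa_N\cap R_1)\bigr)=q\ell_0,\qquad
 \ell\bigl(R_1/(\fc\cap R_1)\bigr)\geq q.
\]
By \eqref{eq:claim} and Lemma~\ref{lem:length}, each of the modules
$(\fa_{N+(i+1)m}\cap R_1)/(\fa_{N+im}\cap R_1)$, for $0\leq i<n$, has length at
least $q/m^2$.  Hence $nq/m^2\leq q\ell_0$, contrary to the choice of $n$.
\end{proof}

In particular, a polynomial ring in any set of variables over a regular
Noetherian UFD has strong gcds.

\section{An obstruction in the completion}

As in Samuel's counterexample \cite[\S4]{Samuel}, we exploit a factorization
that exists only after an element of $R$ is inverted.  Here the denominators
are absorbed by an element of a completion of $R$.

\begin{proposition}[The obstruction]\label{prop:obstruction}
Let $y$ be a prime element of a domain $R$, and let $x\in R$ be a nonzero
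nonunit modulo $y$.  Let $\widehat R$ be the $y$-adic completion.  Suppose that
some $h\in\widehat R\setminus y\widehat R$ lies in $(x^n,y^n)\widehat R$ for
every $n$.  Then
\[
 F=y^2+xyt+t^3
\]
is irreducible but not prime in $R[[t]]$.
\end{proposition}

\begin{proof}
A factorization into nonunits can be normalized as
$F=(y+a_1t+\cdots)(y+b_1t+\cdots)$, and then $a_1+b_1=x$.  Modulo $y$, both
factors are divisible by $t$ and their product is $t^3$.  One of them is thus a
unit times $t$ and the other a unit times $t^2$.  This makes $x$ a unit modulo
$y$, a contradiction.  So $F$ is irreducible.

Put $\Lambda=R[[t]]/(F)$ and $\Lambda_n=\Lambda/t^n\Lambda$.  Since $F$ is a
nonzerodivisor on each $R[t]/(t^n)$, we have $\Lambda=\varprojlim\Lambda_n$.
Since $t$ is a nonzerodivisor on $\Lambda$, each $\Lambda_n$ has a filtration
with quotients $R/y^2R$.  Hence $\Lambda_n\subseteq\Lambda_n[1/x]$.  Moreover
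$y^{2n}=0$ in $\Lambda_n$, so $h$ has an image in $\Lambda_n$, and this image
is divisible by every power of $x$.  Thus
\[
 h\Lambda_n[1/x]\subseteq\Lambda_n.
\]
By Hensel's lemma, $w^2+xw+t=(w-w_1)(w-w_2)$ with $w_1,w_2\in R[1/x][[t]]$, and
therefore $F=(y-tw_1)(y-tw_2)$.  For $i=1,2$, the elements
$h(y-tw_i)\in\Lambda_n$ are compatible and define $G_i\in\Lambda$.  We have
$G_1G_2=0$, while both $G_i$ map to $hy\neq0$ in $\Lambda_1=R/y^2R$.  Hence
$\Lambda$ is not a domain.
\end{proof}

\begin{corollary}[A chain condition]\label{cor:chain}
Suppose that $R[[t]]$ is a UFD, that $y\in R$ is prime, and that $x\in R$ is a
nonzero nonunit modulo $y$.  Then there is no sequence $a_1,a_2,\ldots$ in
$(x,y)\setminus(y)$ with $a_n\in(a_{n+1}^2,y)$ for all $n$.
\end{corollary}

\begin{proof}
Given such a sequence, pass to a subsequence with
$a_n\in(a_{n+1}^{n+1},y)$.  Then $a_n^n\equiv b_na_{n+1}^{n+1}$ modulo $y^n$
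for some $b_n\in R$.  The elements $h_n=b_1\cdots b_{n-1}a_n^n$ satisfy
$h_{n+1}\equiv h_n$ modulo $y^n$, so they converge to some $h\in\widehat R$
with $h\equiv a_1\not\equiv0$ modulo $y$.  Modulo $y^n$ we have
$h\equiv h_{2n}\in(x,y)^{2n}\subseteq(x^n,y^n)$.  This contradicts
Proposition~\ref{prop:obstruction}.
\end{proof}

The following lemma will show that our local examples belong to $\cK$.  For
the relation between gcds, weak dimension, and coherence, compare \cite{Glaz}.

\begin{lemma}[Free resolutions]\label{lem:coherent}
Let $R$ be a local UFD and $0\neq s\in R$.  Suppose that $R/sR$ is a valuation
ring and that $R[1/s]$ has weak global dimension at most two.  Then every
finitely generated ideal of $R$ has a finite free resolution of length at most
one.
\end{lemma}

\begin{proof}
A module killed by $s$ has flat dimension at most one over $R/sR$, hence at
most two over $R$.  The bound two extends to all $s$-power torsion modules, and
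it holds for $R[1/s]$-modules.  For any module $M$, the kernel and cokernel of
$M\to M[1/s]$ are $s$-power torsion, so the bound holds for $M$.

It is enough to treat an ideal $(a_1,\ldots,a_n)$ with $n\geq2$ nonzero
generators whose gcd is $1$.  Its module of relations $Z\subseteq R^n$ is flat
of rank $n-1$.  So $\bigwedge^{n-1}Z$ is flat of rank one and embeds in
$\bigwedge^{n-1}R^n$.  Its image is $\fd\omega$, where $\omega$ has coordinates
$\pm a_i$ and $\fd$ is a flat ideal of $R$.  The wedge of the $n-1$ Koszul
relations involving $a_i$ is $\pm a_i^{n-2}\omega$, so $a_i^{n-2}\in\fd$.  For
coprime $b,c$, flatness gives $b\fd\cap c\fd=bc\fd$; hence $db,dc\in\fd$
implies $d\in\fd$.  Thus $\fd$ is closed under gcds, and $\fd=R$.  Since $R$ is
local, a single wedge of $n-1$ elements of $Z$ generates $\bigwedge^{n-1}Z$.
By Cramer's rule these elements form a basis of $Z$.
\end{proof}

The ring used next is an instance of a construction studied by Heinzer,
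Rotthaus, and Wiegand \cite{HRW}.

\begin{proof}[Proof of Theorem~\ref{thm:SB}(ii)]
Let $k$ be a field, and choose $\zeta=\sum_{i\geq1}c_iT^i\in k[[T]]$
transcendental over $k(T)$.  In $k[[x,y]]$ put
\[
 z_n=\sum_{i>n}c_ix^{i-n}y^i,\qquad\text{so that}\qquad
 z_n=x(z_{n+1}+c_{n+1}y^{n+1}).
\]
Since $x$ is transcendental over $k((xy))$, the series $z_0=\zeta(xy)$ is
transcendental over $k(x,y)$.  Let $R$ be the ascending union of the regular
local rings $k[x,y,z_n]_{(x,y,z_n)}$.  It is dominated by $k[[x,y]]$, so it has
ACCP.  We have $R/xR=k[y]_{(y)}$, and $R[1/x]$ is a localization of the
two-dimensional regular UFD $k[x,y,z_0]_{(x,y,z_0)}[1/x]$.  By Nagata's
criterion and Lemma~\ref{lem:coherent}, $R\in\cK$.

The element $y$ is irreducible in $R$, hence prime.  The rings $k[x,y,z_n]$
agree after inverting $x$, so they define the same $y$-adic valuation.  It is
nonnegative on $R$ and zero on $z_0$; thus $z_0\notin yR$.  The elements
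$x^nz_n=z_0-\sum_{i\leq n}c_i(xy)^i$ converge in the $y$-adic completion of
$R$.  Their limit $h$ satisfies $h\equiv x^nz_n$ modulo $y^{n+1}$ for every
$n\geq0$.  Proposition~\ref{prop:obstruction} now applies.
\end{proof}

\section{Rings attached to trees}

The construction imitates the passage from a tree to a simply presented abelian
$p$-group, which is reduced exactly when the tree has no infinite branch; see
\cite{Rogers}.  The element $y$ plays the role of $p$.  For use in
Theorem~\ref{thm:SB}(iii) we allow weights.

Let $C$ be a regular Noetherian UFD, $\cT$ a tree, and $a_\sigma\in C$ nonzero
for $\sigma\in\cT$.  In the polynomial ring $P=C[x,y,z_{\sigma,n}]$ put
\[
 u_{\sigma,n}=z_{\sigma,n}-xz_{\sigma,n+1},\qquad
 v_{\sigma,n}=a_\sigma z_{\sigma^-,n}-yz_{\sigma,n},\qquad
 R=C[x,y,u_{\sigma,n},v_{\sigma,n}].
\]
Terms indexed by the predecessor of the empty sequence are zero.  For $C=k$ and
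$a_\sigma=1$ we obtain $R_{\cT}$.  Write $z_\sigma=z_{\sigma,0}$,
$v_\sigma=v_{\sigma,0}$, and $B=C[x^{\pm1},y,u_{\sigma,n}]$.

\begin{lemma}[Structure of $R$]\label{lem:structure}
The ring $R$ is a UFD and an ascending union of polynomial rings over $C$.  The
elements $x,y$ are nonassociate primes of $R$, and $(x,y)\neq R$.  Moreover:
\begin{enumerate}
\item $P[1/x]=B[z_\sigma]$ and $R[1/x]=B[v_\sigma]$, and both are polynomial
rings over $C[x^{\pm1},y]$ in the indicated generators;
\item $R[1/y]=P[1/y]$;
\item $R/x^nR\cong P/x^nP$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $N$, the $u_{\sigma,n}$ and the $z_{\sigma,N}$ form a basis of the
linear forms over $C[x^{\pm1},y]$.  The $v_{\sigma,N}$ arise from the
$z_{\sigma,N}$ by a triangular substitution with diagonal entries $-y$.  This
proves (ii) and shows that the $u_{\sigma,n}$ and $v_{\sigma,N}$ are
algebraically independent over $C[x,y]$.  The identity
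\[
 v_{\sigma,n}=xv_{\sigma,n+1}+a_\sigma u_{\sigma^-,n}-yu_{\sigma,n}
\]
gives (i) and shows that $R$ is the ascending union over $N$ of the rings
$C[x,y,u_{\sigma,n},v_{\sigma,N}]$.  It also shows that $R/xR$ is generated
over $C$ by $y$ and the $u_{\sigma,n}$.  These map to the variables $y$ and
$z_{\sigma,n}$ of $P/xP$.  Hence $R/xR\cong P/xP$, and (iii) follows by
induction.  In particular $x$ is prime and $(x,y)\neq R$.  Since $R$ and $P$
have the same units, $R$ has ACCP and $y$ is irreducible in $R$.  Nagata's
criterion completes the proof.
\end{proof}

By Proposition~\ref{prop:flat}, the rings $P$, $P[1/x]$, and $R[1/x]$ have
strong gcds.  The question is whether these can be glued.

\begin{lemma}[Reduction to the prime $y$]\label{lem:reduction}
Suppose that every strongly coprime pair over $R[1/x]$ has a power of $y$ as
strong gcd over $P[1/x]$.  Then $R$ has strong gcds.
\end{lemma}

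\begin{proof}
Lemma~\ref{lem:structure}(iii) gives $R=R[1/x]\cap P$ and $P[1/x]=R[1/x]+P$.
The units of $P[1/x]$ are units of $R[1/x]$, so Lemma~\ref{lem:gluing} applies.
Given $f,g\in R[[t]]$, let $d_1$ and $d_2$ be strong gcds over $R[1/x]$ and
$P$.  Applying the hypothesis to $f/d_1,g/d_1$, we see that $d_2$ is associated
to some $y^md_1$ over $P[1/x]$.  Then $y^m\mid d_2$ in $P[[t]]$.  Glue $d_1$
and $d_2/y^m$ to obtain $d\in R[[t]]$.  It is a strong gcd over $R[1/x]$ and
over $P[1/y]=R[1/y]$.  No prime element of $R$ divides both $x$ and $y$, so $d$
is a strong gcd over $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Put $R=R_{\cT}$.  The first assertion is part of Lemma~\ref{lem:structure}.
Suppose that $\sigma_0,\sigma_1,\ldots$ is an infinite branch, with $\sigma_i$
of length $i$.  Then
\begin{equation}\label{eq:telescope}
 \sum_{i=0}^ny^iv_{\sigma_i}=-y^{n+1}z_{\sigma_n}.
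\end{equation}
Let $h=\sum_{i\geq0}y^iv_{\sigma_i}$ in the $y$-adic completion of $R$.  Modulo
$y$ it equals $v_{\sigma_0}$, which is not in $yR$ by
Lemma~\ref{lem:structure}(i).  By \eqref{eq:telescope}, $h$ vanishes in
$R/(x^n,y^n)\cong P/(x^n,y^n)$ for all $n$.  So $R[[t]]$ is not a UFD, by
Proposition~\ref{prop:obstruction}.

Now suppose that $\cT$ has no infinite branch.  Put $\cT_0=\cT$, obtain
$\cT_{\alpha+1}$ from $\cT_\alpha$ by deleting its leaves, and take
intersections at limit ordinals.  Each $\cT_\alpha$ is closed under initial
segments, and $\cT_\lambda=\varnothing$ for some $\lambda$.  Define
\[
 S_\alpha=B\bigl[z_\sigma\ (\sigma\in\cT_\alpha),\
                  v_\sigma\ (\sigma\in\cT\setminus\cT_\alpha)\bigr].
\]
By triangularity this is a polynomial ring over $B$ in the displayed
generators, so it has strong gcds.  The rings $S_\alpha$ decrease from
$S_0=P[1/x]$ to $S_\lambda=R[1/x]$, and they all agree after inverting $y$.

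Take a strongly coprime pair over $S_\lambda$.  Let $\alpha$ be the least
ordinal such that a power of $y$ is its strong gcd over $S_\alpha$.  By
Lemma~\ref{lem:reduction}, it is enough to prove $\alpha=0$.  Dividing by that
power of $y$, we obtain a strongly coprime pair $f,g$ over $S_\alpha$.

Suppose that $\alpha$ is a limit ordinal.  By Lemma~\ref{lem:leading}, some
$\fb_j(f,g)\subseteq S_\alpha$ contains an element $c\notin yS_\alpha$.  The
finitely many generators of $S_\alpha$ occurring in $c$ are among the
generators of $S_\beta$ for some $\beta<\alpha$.  Hence $c\notin yS_\beta$, and
$f,g$ are coprime in $(S_\beta)_{(y)}[[t]]$.  As $S_\beta[1/y]=S_\alpha[1/y]$,
they are strongly coprime over $S_\beta$.  This contradicts minimality.

Suppose that $\alpha=\beta+1$.  If $\sigma$ is a leaf of $\cT_\beta$, then
$\sigma$ is empty or $\sigma^-\in\cT_\alpha$.  So the generator $v_\sigma$ of
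$S_\alpha$ may be replaced by $yz_\sigma$.  With $A=k[x^{\pm1},y]$, we can thus
write
\[
 S_\beta=A[w_i:i\in I],\qquad
 S_\alpha=A[y^{\epsilon_i}w_i:i\in I],\qquad \epsilon_i\in\{0,1\}.
\]
Write a strong gcd of $f,g$ over $S_\beta$ as $y^nd$ with $y\nmid d$.  We show
that $d$ is a unit by retracting to finitely many variables, a device used in
\cite{JonesParan}.  By Lemma~\ref{lem:leading}, some
$\fb_j(f,g)\subseteq S_\alpha$ contains finitely many elements with no common
prime factor.  For finite $E\subseteq I$, let $\rho$ set $w_i=0$ for
$i\notin E$.  Choose $E$ so large that $\rho$ fixes these elements, as well as
$f(0)$, $d(0)$, and a coefficient of $d$ not divisible by $y$.  The chosen
elements of $\fb_j(f,g)$ then lie in $\fb_j(\rho f,\rho g)$, so $\rho f,\rho g$
are strongly coprime over $\rho(S_\alpha)$.  By
Lemma~\ref{lem:basechange}(ii), their common divisor $\rho d$ over
$\rho(S_\beta)$ divides a power of $y$.  It is not divisible by $y$, so it is a
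unit.  Hence $d(0)=\rho d(0)$ is a unit, and so is $d$.  This again contradicts
minimality.
\end{proof}

With rapidly growing weights, an infinite branch causes no harm until the
weights are inverted.  We use Artin's theorem \cite[Theorem~1.2]{Artin}: over a
complete valued field of characteristic zero, a formal solution without
constant terms of a system of convergent power-series equations can be
approximated to any order by convergent solutions.

\begin{proof}[Proof of Theorem~\ref{thm:SB}(iii)]
Let $k$ have characteristic zero and let $C=k[r]$.  Let $\cT$ consist of one
infinite branch $\sigma_0,\sigma_1,\ldots$, with weights $a_{\sigma_i}=r^i$.
Write $z_i,v_i$ for $z_{\sigma_i},v_{\sigma_i}$, and put $b_i=i(i+1)/2$.  Then
\begin{equation}\label{eq:weighted}
 \sum_{i=0}^nr^{-b_i}y^iv_i=-r^{-b_n}y^{n+1}z_n.
\end{equation}
The ring $R[1/r]$ is given by the same construction over $k[r^{\pm1}]$.  The
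argument following \eqref{eq:telescope}, with $h=\sum r^{-b_i}y^iv_i$, shows
that $R[1/r][[t]]$ is not a UFD.

We verify the hypothesis of Lemma~\ref{lem:reduction} for $R$.  Let $f,g$ be
strongly coprime over $R[1/x]$, and write a strong gcd over $P[1/x]$ as $y^nd$
with $y\nmid d$.  Suppose that $d$ is not a unit.  Since the two rings agree
after inverting $y$, we have $y\mid d(0)$.

Let $\kappa_0=k(r,x,u_{\sigma,n},v_1,v_2,\ldots)$, and let $\kappa$ be its
completion for the $r$-adic valuation that is trivial on
$k(x,u_{\sigma,n},v_1,v_2,\ldots)$.  The ring $\kappa_0[y,v_0]$ is a
localization of $R[1/x]$.  As elements of $\kappa[[y,v_0,t]]$, the series $f,g$
have integral coefficients, so they are convergent.  The series
\[
 \psi(y)=-\sum_{i\geq1}r^{-b_i}v_iy^i
\]
has radius of convergence zero.  By \eqref{eq:weighted}, the substitution
$v_0\mapsto\psi$ extends to a homomorphism
$\theta\colon P[1/x]\to\kappa[[y]]$ with
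$\theta(z_i)\equiv r^{-i-1}v_{i+1}$ modulo $y$.  Thus $\theta$ is injective
modulo $y$, and $\theta(d)\in\kappa[[y,t]]$ is a nonunit not divisible by $y$.
By Weierstrass preparation and Puiseux's theorem, $\theta(d)$ vanishes at
$(y,t)=(s^e,\tau)$ for some $e\geq1$, some finite extension $L$ of $\kappa$,
and some $\tau\in sL[[s]]$.  Hence $(v_0,t)=(\psi(s^e),\tau)$ solves
\[
 f(s^e,v_0,t)=g(s^e,v_0,t)=0.
\]

By Lemma~\ref{lem:basechange}(i), these two series are coprime in
$L[[s,v_0,t]]$.  Each solution $(\phi_1,\phi_2)$ in $sL[[s]]$ gives a
height-two prime $(v_0-\phi_1,t-\phi_2)$, which is therefore minimal over them.
So there are only finitely many such solutions, and Artin's theorem forces all
of them to be convergent.  This contradicts the divergence of $\psi$.  Hence
$d$ is a unit, and $R[[t]]$ is a UFD.
\end{proof}

\section{Deformations of valuation rings}

To treat the class $\cK$, we construct rings with factorial power-series rings
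in which the chain condition of Corollary~\ref{cor:chain} has arbitrarily large
countable rank.

Let $\lambda\geq1$ be a countable ordinal.  A \emph{deformation of length
$\lambda$} is a ring $R$ with a nonzerodivisor $y$ such that $R$ is
$y$-adically complete and $W=R/yR$ is a valuation ring whose primes are
\[
 \fq_0\supsetneq\fq_1\supsetneq\cdots\supsetneq\fq_\alpha\supsetneq\cdots
 \supsetneq\fq_\lambda=0,
\]
with $\fq_\alpha W_{\fq_\alpha}$ principal for all $\alpha$.  Such a ring is a
local domain.  If $\lambda=1$, it is a two-dimensional regular local ring.  At
a limit ordinal $\alpha$ we necessarily have
$\fq_\alpha=\bigcap_{\beta<\alpha}\fq_\beta$.

For $0<\alpha\leq\lambda$, let $\Sigma_\alpha$ be the set of elements of $R$
whose residues lie outside $\fq_\alpha$, directed by divisibility.  Put
$\kappa_\alpha=\Frac(W/\fq_\alpha)$ and
\[
 R_\alpha=\varprojlim_n\Sigma_\alpha^{-1}(R/y^nR),\qquad
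 R^\alpha=\varprojlim_n\varprojlim_{c\in\Sigma_\alpha}R/(y^n,c),\qquad
 W^\alpha=\varprojlim_{c\in\Sigma_\alpha}W/cW.
\]
The ring $R_\alpha$ is $y$-adically complete and $y$-torsion-free, with
reduction $W_{\fq_\alpha}$.  In particular $O(R):=R_\lambda$ is a complete DVR
with uniformizer $y$, and $y^mO(R)\cap R=y^mR$.  The ring $W^\alpha$ is the
completion of the valuation ring $W/\fq_\alpha$.  It is a valuation ring with
the same value group, and $W^\alpha/cW^\alpha=W/cW$ for $c\in\Sigma_\alpha$
\cite[Chapter~VI, \S5, no.~3]{Bourbaki}.

\begin{lemma}[Cutting at a prime]\label{lem:cut}
The ring $R^\alpha$ is a deformation of length $\alpha$ with reduction
$W^\alpha$, and $(R^\alpha)^\beta=R^\beta$ for $0<\beta\leq\alpha$.  The
natural maps give an exact sequence
\begin{equation}\label{eq:patch}
 0\longrightarrow R\longrightarrow R_\alpha\oplus R^\alpha
 \longrightarrow O(R^\alpha)\longrightarrow0,
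\end{equation}
and $R_\alpha\to O(R^\alpha)\leftarrow R^\alpha$ satisfies the hypotheses of
Lemma~\ref{lem:gluing}.
\end{lemma}

\begin{proof}
If $c$ divides $c'$ modulo $y$, then $c$ divides $(c')^n$ modulo $y^n$.  Since
$W$ has countably many primes, the inner limits may therefore be computed along
a sequence in $\Sigma_\alpha$.  Each $c\in\Sigma_\alpha$ is a nonzerodivisor on
$R/y^mR$, so the sequences
\[
 0\to R/(y^n,c)\xrightarrow{\,y^m\,}R/(y^{n+m},c)\to R/(y^m,c)\to0
\]
are exact.  Their transition maps are surjective, so they remain exact in both
limits.  Thus $R^\alpha$ is $y$-adically complete and $y$-torsion-free, with
reduction $W^\alpha$.  Induction on $n$ gives $R^\alpha/(y^n,c)=R/(y^n,c)$ for
$c\in\Sigma_\alpha$.  Together with the first sentence, this yields
$(R^\alpha)^\beta=R^\beta$.

Modulo $y$, the sequence \eqref{eq:patch} is exact because
\[
 W_{\fq_\alpha}/W=\kappa_\alpha/(W/\fq_\alpha)=\Frac(W^\alpha)/W^\alpha.
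\]
Its terms are complete and $y$-torsion-free, so it is exact.  Equality of the
value groups gives
$\Frac(W^\alpha)^\times=\kappa_\alpha^\times\,(W^\alpha)^\times$.  This
factorization of units lifts to $O(R^\alpha)$ by successive approximation.
\end{proof}

Let $0<\alpha<\lambda$, and let $z\in R$ have a residue that generates
$\fq_\alpha W_{\fq_\alpha}$.  Its image in $R^\alpha$ has the form $y\tau$.  We
call $R$ \emph{generic} if, for every such $\alpha$, we can choose $z$ so that
the residue of $\tau$ in $W^\alpha$ is transcendental over $\kappa_\alpha$.  By
Lemma~\ref{lem:cut}, if $R$ is generic then so is each $R^\alpha$.

\begin{proposition}[Generic deformations]\label{prop:generic}
Let $R$ be a generic deformation.  Then:
\begin{enumerate}
\item every pair $f,g$ has a gcd in $R[[t]]$ that remains a gcd in
$O(R)[[t]]$;
\item $R$ has ACCP;
\item if $f,g\in R$ are coprime, then $(f,g)$ contains a power of $y$.
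\end{enumerate}
Consequently $R[[t]]$ is a UFD and $R\in\cK$.
\end{proposition}

\begin{proof}
We use induction on the length $\lambda$.  For $\lambda=1$ the ring is regular
local of dimension two, and Lemma~\ref{lem:basechange}(i) applies.  Let
$\lambda>1$, and let $f,g\in R[[t]]$ with $f(0)\neq0$.  We first find
$0<\alpha<\lambda$ and $d_1\in R_\alpha[[t]]$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $d_1$ is a gcd of $f,g$ in $R_\alpha[[t]]$ and in $O(R)[[t]]$;
\item $f(0)$ has nonzero image in $R^\alpha$;
\item the gcd of $f/d_1,g/d_1$ in $O(R^\alpha)[[t]]$ is a power of $y$.
\end{enumerate}

Suppose that $\lambda=\alpha+1$, and choose $z$ as in the definition of
genericity.  Then $R_\alpha$ is a regular local ring with parameters $y,z$ and
residue field $\kappa_\alpha$.  Let $d_1$ be a gcd in $R_\alpha[[t]]$.  Since
$O(R)$ is flat over $R_\alpha$, we have (a).  The ring $A'=R_\alpha[z/y]$ is a
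regular UFD, and $A'/yA'$ is a polynomial ring in one variable over
$\kappa_\alpha$.  The map $R_\alpha\to O(R^\alpha)$ extends to $A'$ by
$z/y\mapsto\tau$, and the extension is injective modulo $y$ by genericity.  It
therefore factors through the DVR $A'_{(y)}$, and is injective and flat.  This
gives (b), and the two parts of Lemma~\ref{lem:basechange} give (c).

Suppose that $\lambda$ is a limit ordinal.  An element of $R_\beta$ that is
nonzero modulo $y$ becomes a unit in $R_{\beta'}$ for some $\beta'<\lambda$.
Hence the subring $D=\bigcup_{0<\beta<\lambda}R_\beta$ of $O(R)$ is a DVR with
uniformizer $y$.  Divide $f$ by the largest possible power of $y$.  Modulo $y$,
its lowest nonzero coefficient is then a unit over $R_\beta$ for large $\beta$.
The same holds for $g$ unless $g=0$.  By Weierstrass preparation over the
$y$-adically complete ring $R_\beta$, the series $f,g$ are associated in
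$R_\beta[[t]]$ to polynomials.  Let $d_1$ be the gcd of these polynomials in
$D[t]$.  The cofactors generate an ideal containing some $y^N$, and they are
not both divisible by $y$.  For large $\alpha<\lambda$, condition (b) holds and
the cofactors and this relation are defined over $R_\alpha$.  Then (c) is
clear.  For (a), work in either ring and suppose that $y\nmid f'=f/d_1$; the
other case is symmetric.  A common divisor $e$ of $f,g$ satisfies $d_1y^N=ea$
and $d_1f'=eb$ for some $a,b$.  Thus $af'=by^N$.  Since $y$ is prime,
$y^N\mid a$, and so $e\mid d_1$.

By induction, $f,g$ have a gcd $d_2$ in $R^\alpha[[t]]$ that remains a gcd in
$O(R^\alpha)[[t]]$.  By (c), it is associated there to some $y^md_1$.  Hence
$y^m\mid d_2$ in $R^\alpha[[t]]$.  Glue $d_1$ and $d_2/y^m$ to obtain
$d\in R[[t]]$, a common divisor of $f,g$ by Lemma~\ref{lem:gluing}.  Let $e$ be
any common divisor in $R[[t]]$.  Then $e\mid d$ over $R_\alpha$ and
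$e\mid y^md$ over $R^\alpha$.  The quotient $y^md/e$ is divisible by $y^m$ over
$O(R^\alpha)$, hence over $R^\alpha$.  So $e\mid d$ over $R^\alpha$, and
therefore over $R$.  Together with (a), this proves (i).

For (ii), apply (b) to a nonzero constant $f$.  The homomorphism
$R\to R^\alpha$ is local and does not kill $f$.  An infinite strictly ascending
chain of principal ideals starting at $fR$ would thus give one in $R^\alpha$.

For (iii), let $f,g$ be coprime constants with $f\neq0$.  Then $d$ is a unit,
so $d_1$ is a unit and $d_2$ is associated to $y^m$.  It follows that
$(f,g)R_\alpha$ contains a power of $y$.  In the successor case this holds
because $R_\alpha$ is regular local of dimension two, and in the limit case it
holds by construction.  The same is true in $R^\alpha$, by induction applied to
$f/y^m,g/y^m$.  So some $y^N$ kills the Koszul homology of $f,g$ on $R_\alpha$,
$R^\alpha$, and $O(R^\alpha)$.  By \eqref{eq:patch}, $y^{2N}$ kills $R/(f,g)$.

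By (i) and (ii), $R[[t]]$ is a UFD, and hence so is $R$.  By (iii),
nonassociate primes of $R[1/y]$ are comaximal, so $R[1/y]$ is a principal ideal
domain.  The maximal ideal of $W$ is principal, and Lemma~\ref{lem:coherent}
gives $R\in\cK$.
\end{proof}

\begin{proposition}[Existence]\label{prop:existence}
For every countable ordinal $\lambda\geq1$ there is a generic deformation
$R(\lambda)$ of length $\lambda$ whose reduction $W(\lambda)$ is countable.
\end{proposition}

\begin{proof}
We construct an ascending chain of such rings.  The value group of $W(\lambda)$
will be $\bigoplus_{\alpha<\lambda}\mathbb Z$, ordered by the sign of the last
nonzero coordinate, and we shall have
\begin{equation}\label{eq:stable}
 R(\alpha)/(y^n,c)\cong R(\lambda)/(y^n,c)
 \qquad\bigl(\alpha<\lambda,\ c\in R(\alpha)\setminus yR(\alpha)\bigr).
\end{equation}
It suffices to check \eqref{eq:stable} for $n=1$.  It implies
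$R(\lambda)^\beta=R(\alpha)^\beta$ for $0<\beta\leq\alpha$, so the genericity
condition at an index, once achieved, persists.

Start with $R(1)=k[x]_{(x)}[[y]]$, where $k$ is a countable field.  At a limit
ordinal, take the $y$-adic completion of the union; its reduction is the union
of the earlier reductions.  For the successor step, put $R=R(\alpha)$,
$W=W(\alpha)$, and $\kappa=\Frac(W)$.  The ring $W^\alpha$ is completely
metrizable and has no isolated points, so it is uncountable.  Choose
$\tau\in R^\alpha$ whose residue is transcendental over the countable field
$\kappa$.  Let $A$ be the $y$-adic completion of $O(R)[Z]_{(y,Z)}$, map it to
$O(R^\alpha)$ by $Z\mapsto y\tau$, and define
\[
 R(\alpha+1)=A\times_{O(R^\alpha)}R^\alpha.
\]
By \eqref{eq:patch}, this ring contains $R$, and
$A\oplus R^\alpha\to O(R^\alpha)$ is surjective.  Hence $R(\alpha+1)$ is
$y$-adically complete and $y$-torsion-free, with reduction
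\[
 \kappa[Z]_{(Z)}\times_{\Frac(W^\alpha)}W^\alpha=W+Z\kappa[Z]_{(Z)}.
\]
This is a countable valuation ring with the required value group, and
\eqref{eq:stable} holds.  The canonical map from $R(\alpha+1)$ to
$R(\alpha+1)^\alpha=R^\alpha$ is the second projection, since the two maps
agree on $R$ and hence modulo each $(y^n,c)$.  Thus $z=(Z,y\tau)$ satisfies the
genericity condition at $\alpha$.
\end{proof}

A nonunit of $R[[t]]$ is \emph{irreducible modulo $t^n$} if it is not congruent
modulo $t^n$ to a product of two nonunits.  We shall use the theorem of Jones
and Paran that, over a Krull domain, every irreducible series is irreducible
modulo some $t^n$ \cite[Theorem~B]{JonesParan}.  We also use two classical
facts.  The trees without infinite branches form a complete coanalytic set
\cite[\S\S27.A, 32.B]{Kechris}, and an analytic well-founded relation on a
standard Borel space has countable rank \cite[Theorem~31.1]{Kechris}.
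Completeness is understood with respect to Borel reductions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the theorem of Jones and Paran, $R\in\cU$ if and only if $R$ is a UFD and
the following holds for all $e,f,g,h\in R[[t]]$: if $ef=gh$ and $f$ is
irreducible modulo some $t^n$, then $f$ divides $g$ or $h$.  Over a domain,
divisibility is equivalent to divisibility modulo every $t^n$.  The condition
on $(R,e,f,g,h)$ is therefore Borel, and $\cU$ is coanalytic.

Fix a countable field $k$.  All the rings $R_{\cT}$ lie in one countable
polynomial ring, and membership of a given polynomial in $R_{\cT}$ is an open
condition on $\cT$.  Listing the elements of $R_{\cT}$ in the order of a fixed
enumeration gives a Borel map from trees to countable rings.  By
Theorem~\ref{thm:trees}, the inverse image of $\cU$ is the set of trees without
infinite branches.  Hence $\cU$ is complete coanalytic.

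Next let $\lambda\geq1$ be countable.  Choose a countable elementary subring
$S$ of $R(\lambda)$ that contains $x,y$ and maps onto $W(\lambda)$.  Then
$S/yS=W(\lambda)$ and $R(\lambda)\cap\Frac(S)=S$.  The following are
first-order statements: the ring is local with maximal ideal $(x,y)$; a given
element is a product of $n$ primes; the ideal with given generators has a free
resolution with given finite ranks.  Hence $S\in\cK$.  If $f\in S[[t]]$ is
irreducible, then it is irreducible modulo some $t^n$.  This is a first-order
statement about finitely many coefficients, so $f$ is irreducible in
$R(\lambda)[[t]]$.  By Proposition~\ref{prop:generic}, it is prime there.
Divisibility descends to $S[[t]]$ because $R(\lambda)\cap\Frac(S)=S$, so $f$ is
prime in $S[[t]]$.  Thus $S\in\cU\cap\cK$.

Finally, suppose that $\cU\cap\cK$ is Borel.  Consider the quadruples
$(R,x,y,a)$ in which $R\in\cU\cap\cK$, the element $y$ is prime, $x$ is a
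nonzero nonunit modulo $y$, and $a\in(x,y)\setminus(y)$.  They form a Borel
set.  Relate quadruples with the same first three entries by
\[
 (R,x,y,a)\prec(R,x,y,b)\quad\Longleftrightarrow\quad b\in(a^2,y).
\]
This relation is Borel, and it is well-founded by Corollary~\ref{cor:chain}.
Its rank is therefore countable.  But the ring $S$ above contains elements
$a_\alpha$, for $\alpha<\lambda$, whose residues have as values the standard
basis vectors of $\bigoplus_{\alpha<\lambda}\mathbb Z$.  They satisfy
$(S,x,y,a_\alpha)\prec(S,x,y,a_\beta)$ whenever $\alpha<\beta$.  So the rank is
at least $\lambda$ for every countable $\lambda$, a contradiction.

Membership in $\cK$ is an arithmetic condition, so the countable rings in $\cK$
form a Borel set.  An arithmetic condition that characterized $\cU$ within
$\cK$ would make $\cU\cap\cK$ Borel.  Hence there is no such condition.
\end{proof}

\end{document}
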